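\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title[A short proof of Zhou's generalized $q$-Dyson theorem]{A short proof of Zhou's symmetric function generalization of the $q$-Dyson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2020, Zhou found a symmetric function generalization of the Zeilberger--Bressoud $q$-Dyson theorem, consisting of a product formula and an orthogonality relation. In this paper, we deduce both directly from Lagrange interpolation. After terms of lower degree are added to the complete symmetric functions, the interpolation formula has a single nonzero term in the first case and none in the second. The proof uses no summation identity and does not assume the $q$-Dyson theorem.
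\end{abstract}

\maketitle

\section{Introduction}\label{sec-intr}

In 1975, Andrews \cite{andrews} proposed that Dyson's constant term identity \cite{dyson} is the limit $q\to1$ of
\begin{equation}\label{q-Dyson}
\CT_x \prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}
=\frac{(q)_{a_1+\cdots+a_n}}{(q)_{a_1}\cdots(q)_{a_n}}.
\end{equation}
Here $a=(a_1,\dots,a_n)$ consists of nonnegative integers, $(z)_k:=\prod_{m=0}^{k-1}(1-zq^m)$, and $\CT_x$ extracts the constant term in $x=(x_1,\dots,x_n)$. Zeilberger and Bressoud \cite{ZB} settled the conjecture in 1985. Shorter proofs are due to Gessel and Xin \cite{GX}, to K\'arolyi and Nagy \cite{KN}, who extended an interpolation argument of Karasev and Petrov \cite{KP}, and to Cai \cite{cai}, who used partial fractions.

In 2000, Kadell \cite{kadell} inserted into \eqref{q-Dyson} a complete symmetric function $h_r$ of the alphabet
\[
x^{(a)}:=(x_1,x_1q,\dots,x_1q^{a_1-1},\dots,x_n,x_nq,\dots,x_nq^{a_n-1}),
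\]
and conjectured an orthogonality relation for the result. This was established by K\'arolyi, Lascoux and Warnaar \cite{KLW}, and again by Cai \cite{cai}. For a product of several complete symmetric functions of $x^{(a)}$, Zhou \cite{Zhou-rec} obtained a recursion, which Huang, Jiang and Zhou \cite{HJZ} recently generalized by Cai's method.

Zhou \cite{Zhou} also discovered that a product formula holds if each factor is given one extra letter. Let $x_i^{(a)}$ be $x^{(a)}$ with the letter $x_i/q$ adjoined. For a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, in which zeros are allowed, and $v\in\mathbb{Z}^n$ with $|v|=|\lambda|$, put
\begin{equation}\label{GDyson}
D_{v,\lambda}(a):=\CT_x x^{-v}\prod_{i=1}^nh_{\lambda_i}\big(x_i^{(a)}\big)
\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}.
\end{equation}
(For $|v|\neq|\lambda|$ this is zero by homogeneity.) Write $v\prec\lambda$ if there is an index $k$ such that
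\begin{equation}\label{e-prec}
v_j=\lambda_j\ \text{ for $j<k$},\qquad v_k<\lambda_k,\qquad v_j\leq\lambda_k\ \text{ for $j>k$}.
\end{equation}
Our purpose is to give a simpler proof of the main result of \cite{Zhou}.

\begin{thm}[Zhou]\label{thm-1}
For all nonnegative integers $a_1,\dots,a_n$,
\[
D_{v,\lambda}(a)=
\begin{cases}
\displaystyle q^{-|\lambda|}\prod_{i=1}^n\qbinom{a_i+\cdots+a_n+\lambda_i}{a_i}&\text{if $v=\lambda$,}\\[4mm]
0&\text{if $v\prec\lambda$.}
\end{cases}
\]
\end{thm}

Note that $v=\lambda=(0,\dots,0)$ gives \eqref{q-Dyson}. The only earlier proof of Theorem~\ref{thm-1} that we know is the one in \cite{Zhou}. It introduces $n$ auxiliary variables, computes an explicit partial fraction decomposition with the help of three identities for $q$-shifted factorials, and applies the $q$-binomial theorem to reach a recursion in $n$. None of these steps is needed here.

We follow the interpolation method of \cite{KP,KN}. The idea of adding terms of lower degree so that only one grid point contributes is due to Karasev and Petrov. For $\lambda=(0,\dots,0)$ our polynomial, grid and contributing point are those of K\'arolyi and Nagy, and nodes are removed from a grid to force vanishing in \cite{KLW}. What we add is the choice of lower terms: $h_{\lambda_i}\big(x_i^{(a)}\big)$ is replaced by
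\begin{equation}\label{d-H}
H_i(x):=[z^{\lambda_i}]\,\frac{(z)_{|a|+\lambda_i}}{\prod_{y\in x_i^{(a)}}(1-zy)}.
\end{equation}
This is a complete symmetric function of a difference of two alphabets, a classical object \cite{lascoux}. It vanishes whenever the denominator divides the numerator, and this observation determines the coordinates of the contributing point one at a time. At that point the $q$-binomial coefficients appear separately, one for each variable, so the count of signs and powers of $q$ made in \cite{KN} is not needed either.

Section~\ref{sec-notation} fixes the notation. In Section~\ref{sec-interp} we express $D_{v,\lambda}(a)$ as a sum over a grid, and in Section~\ref{sec-proof} we prove Theorem~\ref{thm-1}. Section~\ref{sec-ex} illustrates the argument in a small case.

\section{Basic notation}\label{sec-notation}

In this section we collect the notation for the proof. We work over the field $\mathbb{Q}(q)$, where $q$ is an indeterminate.

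For an integer sequence $v$, we write $|v|:=v_1+\cdots+v_n$ and $x^v:=x_1^{v_1}\cdots x_n^{v_n}$. The coefficient of $z^r$ in a power series $f$ is $[z^r]f$. The complete symmetric functions of an alphabet $Y$ and the $q$-binomial coefficients are given by
\[
h_r(Y)=[z^r]\prod_{y\in Y}\frac{1}{1-zy}
\qquad\text{and}\qquad
\qbinom{s+r}{s}=\frac{(q)_{s+r}}{(q)_s(q)_r}=\frac{(q^{s+1})_r}{(q)_r}.
\]

Let $\sigma_i:=a_1+\cdots+a_{i-1}$, so that $\sigma_1=0$ and $\sigma_{n+1}=|a|$. For integers $s\leq t$, let $[s,t)_q:=\{q^m\mid s\leq m<t\}$. Finally, we call
\[
S_j:=\{x_j,x_jq,\dots,x_jq^{a_j-1}\}
\]
the $j$th \emph{string}; it is empty if $a_j=0$. Thus $x^{(a)}$ is the concatenation of $S_1,\dots,S_n$.

\section{An interpolation formula for $D_{v,\lambda}(a)$}\label{sec-interp}

In this section we write $D_{v,\lambda}(a)$ in terms of the values of a polynomial. The tool is the quantitative form \cite{schauz,lason,KP} of Alon's Combinatorial Nullstellensatz \cite{alon}, whose standard proof we include.

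\begin{prop}\label{prop-coef}
Let $d=(d_1,\dots,d_n)$ consist of nonnegative integers, and let $A_i\subset\mathbb{Q}(q)$ have $d_i+1$ elements. If $f\in\mathbb{Q}(q)[x]$ has total degree at most $|d|$, then its coefficient of $x^d$ is
\[
\sum_{c\in A_1\times\cdots\times A_n}\frac{f(c)}{\prod_{i=1}^n\prod_{b\in A_i\setminus\{c_i\}}(c_i-b)}.
\]
\end{prop}

\begin{proof}
By linearity we may take $f=x^e$ with $|e|\leq|d|$. The sum is then a product of $n$ sums. By Lagrange's formula, the $i$th of these is the coefficient of $t^{d_i}$ in the polynomial of degree at most $d_i$ that agrees with $t^{e_i}$ on $A_i$. So it is $1$ if $e_i=d_i$ and $0$ if $e_i<d_i$. Unless $e=d$, we have $e_i<d_i$ for some $i$.
\end{proof}

With $H_i$ as in \eqref{d-H}, define the polynomials
\begin{equation}\label{d-P}
P_i(x):=H_i(x)\prod_{j<i}\prod_{y\in S_j}(x_i-y)\prod_{j>i}\prod_{y\in S_j}(x_i-qy).
\end{equation}

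\begin{lem}\label{lem-interp}
Put $d_i:=|a|-a_i+v_i$. If some $d_i$ is negative, then $D_{v,\lambda}(a)=0$. Otherwise, for any sets $A_i\subset\mathbb{Q}(q)$ with $d_i+1$ elements,
\begin{equation}\label{e-interp}
D_{v,\lambda}(a)=\sum_{c\in A_1\times\cdots\times A_n}\ \prod_{i=1}^n
\frac{P_i(c)}{\prod_{b\in A_i\setminus\{c_i\}}(c_i-b)}.
\end{equation}
\end{lem}

\begin{proof}
The numerator in \eqref{d-H} is free of $x$ and has constant term $1$, so $H_i$ equals $h_{\lambda_i}\big(x_i^{(a)}\big)$ plus terms of lower degree in $x$. Hence the homogeneous part of top degree in $P_i$ is
\[
x_i^{|a|-a_i}h_{\lambda_i}\big(x_i^{(a)}\big)\prod_{j<i}(x_j/x_i)_{a_j}\prod_{j>i}(qx_j/x_i)_{a_j}.
\]
Multiplying over $i$, we see that $P_1\cdots P_n$ has degree $(n-1)|a|+|\lambda|=|d|$, and that its coefficient of $x^d$ is \eqref{GDyson}. This coefficient is zero if some $d_i<0$, and is given by Proposition~\ref{prop-coef} otherwise.
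\end{proof}

\section{Proof of Theorem~\ref{thm-1}}\label{sec-proof}

In this section we show that, for suitable sets $A_i$, at most one term of \eqref{e-interp} is nonzero. Both cases of the theorem rest on the following lemma.

\begin{lem}\label{lem-point}
Let $1\leq k\leq n$, and let $c=(q^{\alpha_1},\dots,q^{\alpha_n})$, where the $\alpha_j$ are integers with
\begin{equation}\label{e-range}
0\leq\alpha_j\leq|a|-a_j+\lambda_{\min(j,k)}.
\end{equation}
If $P_1(c)\cdots P_n(c)\neq0$, then $\alpha_i=\sigma_i$ for all $i\leq k$.
\end{lem}

\begin{proof}
Set $x=c$, so that $S_j=[\alpha_j,\alpha_j+a_j)_q$. Since the linear factors in \eqref{d-P} are nonzero,
\begin{equation}\label{e-avoid}
x_j\notin S_i\quad\text{and}\quad x_i/q\notin S_j\qquad\text{whenever $i<j$}.
\end{equation}
The strings are therefore pairwise disjoint: if $S_i$ met $S_j$ for some $i<j$, we would have $x_j\in S_i$ when $\alpha_j\geq\alpha_i$, and $x_i/q\in S_j$ when $\alpha_j<\alpha_i$.

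Let $i\leq k$, and assume inductively that $\alpha_j=\sigma_j$ for all $j<i$. Then $S_1,\dots,S_{i-1}$ fill $[0,\sigma_i)_q$, and \eqref{e-avoid} gives $\alpha_i\geq\sigma_i$. Suppose that $\alpha_i>\sigma_i$. Then $x_i/q$ lies in none of $S_1,\dots,S_i$, and by \eqref{e-avoid} it lies in no later string. So the $|a|+1$ letters of $x_i^{(a)}$ are distinct. They all belong to $[0,|a|+\lambda_i)_q$. This is clear for $S_1,\dots,S_{i-1}$, and it follows from \eqref{e-range} for $x_i/q$ and $S_i,\dots,S_n$, because $\alpha_i\geq1$ and $\lambda_{\min(j,k)}\leq\lambda_i$ for $j\geq i$.

Consequently the denominator in \eqref{d-H} divides the numerator, and the quotient is a polynomial in $z$ of degree less than $\lambda_i$. Thus $H_i(c)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Let $v\prec\lambda$, with $k$ as in \eqref{e-prec}. By Lemma~\ref{lem-interp} we may assume that all $d_j\geq0$. Take $A_j=\{1,q,\dots,q^{d_j}\}$ for $j\neq k$, and let $A_k$ consist of $d_k+1$ elements of $\{1,q,\dots,q^{d_k+1}\}$ other than $q^{\sigma_k}$. By \eqref{e-prec}, every point of this grid satisfies \eqref{e-range}. No point has $\alpha_k=\sigma_k$, so all terms of \eqref{e-interp} vanish by Lemma~\ref{lem-point}.

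Now let $v=\lambda$, and take $A_j=\{1,q,\dots,q^{d_j}\}$ for every $j$. Put $r_i:=a_{i+1}+\cdots+a_n+\lambda_i$, so that $d_i=\sigma_i+r_i$. By Lemma~\ref{lem-point} with $k=n$, only the grid point $c=(q^{\sigma_1},\dots,q^{\sigma_n})$ can contribute to \eqref{e-interp}. At this point $S_j=[\sigma_j,\sigma_{j+1})_q$ and $x^{(a)}=(1,q,\dots,q^{|a|-1})$. For a polynomial $g$ of degree at most $r$ we have $[z^r]\,g(z)/(1-zy)=y^rg(1/y)$, and therefore
\[
H_i(c)=[z^{\lambda_i}]\,\frac{(zq^{|a|})_{\lambda_i}}{1-zc_i/q}
=q^{-\lambda_i}\prod_{m=|a|+1}^{|a|+\lambda_i}(c_i-q^m).
\]
The linear factors in \eqref{d-P} are the $c_i-q^m$ with $0\leq m<\sigma_i$ or $\sigma_{i+1}<m\leq|a|$. Since $|a|+\lambda_i=\sigma_{i+1}+r_i$, we get
\begin{align*}
P_i(c)&=q^{-\lambda_i}\prod_{m=0}^{\sigma_i-1}(c_i-q^m)\prod_{m=1}^{r_i}\big(c_i-q^{\sigma_{i+1}+m}\big),\\
\intertext{while}
\prod_{b\in A_i\setminus\{c_i\}}(c_i-b)&=\prod_{m=0}^{\sigma_i-1}(c_i-q^m)\prod_{m=1}^{r_i}\big(c_i-q^{\sigma_i+m}\big).
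\end{align*}
As $c_i=q^{\sigma_i}$, the quotient of these two expressions is
\[
q^{-\lambda_i}\frac{(q^{a_i+1})_{r_i}}{(q)_{r_i}}
=q^{-\lambda_i}\qbinom{a_i+\cdots+a_n+\lambda_i}{a_i}.
\]
Taking the product over $i$ completes the proof.
\end{proof}

\section{Examples}\label{sec-ex}

In this section we list the terms of \eqref{e-interp} for $a=(1,1)$ and $\lambda=(1,0)$. Here $H_2=1$ and
\[
P_1P_2=(x_1-qx_2)(x_2-x_1)H_1,\qquad H_1=(1+q^{-1})x_1+x_2-(1+q+q^2).
\]

For $v=\lambda$ the grid is $\{1,q,q^2\}\times\{1,q\}$. The first two factors vanish except at $(1,q)$ and $(q^2,1)$, and $H_1(q^2,1)=0$. The point $(1,q)$ gives $D_{\lambda,\lambda}(a)=q^{-1}(1+q+q^2)$.

For $v=(0,1)\prec\lambda$ the grid is $\{q,q^2\}\times\{1,q,q^2\}$. The first two factors vanish except at $(q,q^2)$ and $(q^2,1)$. At both of these points $H_1=0$, so $D_{v,\lambda}(a)=0$.

Lemma~\ref{lem-interp} also applies outside the range of Theorem~\ref{thm-1}. For $v=(2,-1)$ and the grid $\{1,q,q^2,q^3\}\times\{1\}$, only $(q^3,1)$ contributes, and $D_{v,\lambda}(a)=-(1+q^{-1})$. All three values agree with the expansion
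\[
h_1\big(x_1^{(a)}\big)\Big(1-\frac{x_1}{x_2}\Big)\Big(1-\frac{qx_2}{x_1}\Big)
=-(1+q^{-1})\frac{x_1^2}{x_2}+q^{-1}(1+q+q^2)x_1-q\frac{x_2^2}{x_1}.
\]

\end{document}
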